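\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rB}{\mathcal{B}}
\newcommand{\rC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}

\title[Landau--Ginzburg orbifolds with wild or infinite symmetry]{On Hochschild invariants of Landau--Ginzburg orbifolds with wild or infinite symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shklyarov computed the twisted sectors of a Landau--Ginzburg orbifold with isolated critical points, with their cup and cap products, for finite diagonal groups in characteristic zero. We extend his theorem to smooth affine schemes over a Noetherian ring and to arbitrary groups of automorphisms. The only condition on the action is that the fixed scheme of each element on the critical locus be fibrewise a local complete intersection. The sectors are then line bundles on these schemes, they are flat over the base, and the products and the group action are given by formulas without denominators. The condition always holds in characteristic zero, even for nonlinear automorphisms of infinite order. It holds for all linear and monomial actions in every characteristic, including wild ones. It is necessary for a Hochschild--Kostant--Rosenberg quasi-isomorphism to exist, and in each characteristic $p$ we exhibit a nonlinear action of $\Z/p\Z$ for which it fails.
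\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=\Spec A$ be a smooth affine scheme, $W\in A$ a function and $G$ a group of automorphisms of $(X,W)$. A Hochschild--Kostant--Rosenberg (HKR) theorem for the Landau--Ginzburg orbifold $(X,W,G)$ should describe the algebra
\[
\HH^*(A,W;A\rtimes G)=\bigoplus_{g\in G}\HH^*(A,W;Ag)
\]
and its module $\HH_*(A,W;A\rtimes G)$, together with the action of $G$. The summands are called sectors. This paper is about the range in which such a theorem holds when $W$ has isolated critical points, with no restriction on the characteristic or on the group.

The starting point is the theorem of Shklyarov \cite[Thm.~3.1]{Sh}. It assumes that
\begin{enumerate}
\item the ground ring is a field of characteristic zero;
\item $X$ is an affine space, possibly with some hyperplanes $x_i=\lambda\ne0$ removed;
\item $G$ is finite and diagonal.
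\end{enumerate}
The $g$-sector is then free of rank one over the Milnor algebra of $W|_{X^g}$, and the structure constants are explicit. The resulting algebra was identified for invertible polynomials in \cite{BT} (see also \cite{HLL}) and interpreted through matrix factorizations in \cite{Lee}. Basalaev and Ionov \cite{BI} applied the method to non-abelian symmetry groups of complex Fermat polynomials, diagonalizing one element at a time. Additive HKR theorems are known in characteristic zero for finite groups and for Deligne--Mumford stacks \cite{CT,PV1,KS}. In all these results the symmetries are semisimple. For wild actions, that is, when the characteristic divides the order of the group, already the case $W=0$ is delicate \cite{LS}.

Without semisimplicity the statement itself has to change. Take $W=x_1^qx_2-x_1x_2^q$ over $\mathbb F_q$, which has a single critical point and is invariant under $SL_2(\mathbb F_q)$. A transvection $g$ fixes a line on which $W$ vanishes, so the Milnor algebra of $W|_{X^g}$ is infinite-dimensional. The sector, however, has dimension $q$. Moreover, all second derivatives of $W$ vanish, and yet the $g$-sector and the $g^{-1}$-sector have a non-zero product (Appendix~\ref{A}).

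The remedy is to replace the critical locus of $W|_{X^g}$ by the fixed scheme $Z^g$ of $g$ on the critical locus $Z$ of $W$. Consider the condition
\begin{equation}\tag{CI}
\text{the fibres of $Z^g$ over the ground ring are local complete intersections.}
\end{equation}
We prove three theorems.

\medskip
\noindent\emph{Under {\rm (CI)}, the scheme $Z^g$ is flat over the ground ring, the $g$-sector is a line bundle on it compatible with base change, and the cup product, the cap product and the $G$-action are given by explicit formulas with integer coefficients} (Theorem~\ref{main}).

\medskip
\noindent\emph{Condition {\rm (CI)} holds for every automorphism in characteristic zero, or in characteristic above an explicit bound linear in the Milnor number. It holds for every linear or monomial automorphism over every ground ring} (Theorem~\ref{auto}).

\medskip
\noindent\emph{Over a field, the Hochschild complex of the $g$-sector is $A$-linearly quasi-isomorphic to its cohomology if and only if {\rm (CI)} holds. In every positive characteristic there are sectors which are not line bundles} (Theorem~\ref{sharp}).

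\medskip
Thus assumptions (2) and (3) can be dropped outright in characteristic zero. For linear actions, (1) and (3) can be dropped outright. They cannot all be dropped at once.

Two ingredients of the proof come from \cite{Sh}: the exponential coproduct on the Koszul resolution, and the simplification of a sector by an exponential twist. The local model of a sector is the spinor complex of an isotropic section, introduced in \cite{PV2} and studied for isolated zeros in \cite{KORT}. Our generators are pure spinors in the standard charts of \cite{Ch}. The new point is that (CI) is exactly what is needed to produce such a generator, so that commutative algebra takes the place of diagonalization.

We do not compute the Hochschild invariants of the curved algebra $(A\rtimes G,W)$ itself unless $G$ is finite of invertible order (Corollary~\ref{cor}). For other groups they also involve the higher cohomology of $G$. When (CI) fails we obtain a finite complex with an explicit product (Proposition~\ref{local}), but no closed form for its cohomology.

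\section{Hochschild invariants of curved algebras}

Throughout, $k$ is a commutative Noetherian ring and $\otimes=\otimes_k$. The $k$-algebra $A$ is commutative and smooth of pure relative dimension $N$. As usual in Hochschild theory, we assume that $A$ is projective as a $k$-module. This is automatic over a field, and for polynomial and Laurent polynomial rings. We fix $W\in A$ and a group $G$ acting on $A$ by $k$-algebra automorphisms which fix $W$.

\subsection{The cup and cap products}

We use the conventions of \cite[Sect.~2]{Sh} in their $\Z/2\Z$-graded form, which gives Hochschild (co)homology of the second kind \cite{PP}. The version with a variable $t$ is its $2$-periodic unfolding.

Let $\rB_n=A\otimes A^{\otimes n}\otimes A$. Let $\delta$ be the sum of the bar differential and the operator
\[
a_0[a_1|\dots|a_n]a_{n+1}\mapsto\sum_{i=0}^n(-1)^ia_0[a_1|\dots|a_i|W|a_{i+1}|\dots|a_n]a_{n+1}.
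\]
Then $\delta^2=W\otimes1-1\otimes W$. Let $M$ be a bimodule killed by this element. The groups $\HH^*(A,W;M)$ and $\HH_*(A,W;M)$ are the cohomology of
\[
C^*(M)=\bigoplus_n\Hom_{A\otimes A}(\rB_n,M),\qquad C_*(M)=\prod_nM\otimes_{A\otimes A}\rB_n,
\]
with differentials $\varphi\mapsto(-1)^{|\varphi|}\varphi\delta$ and $1\otimes\delta$. Deconcatenation $\Delta:\rB\to\rB\otimes_A\rB$ commutes with $\delta$. Writing $\Delta(c)=c'\otimes c''$, one sets
\begin{equation}\label{cupcap}
(\varphi\cup\psi)(c)=(-1)^{|\varphi||\psi|}\varphi(c')\otimes\psi(c''),\qquad
(m\otimes c)\cap\varphi=(-1)^{|\varphi||c''|}(m\otimes\varphi(c'))\otimes c''.
\end{equation}
The bimodule $Ag\subset A\rtimes G$ has right action $ag\cdot b=a\,g(b)g$. We abbreviate
\[
\HH^*(g)=\HH^*(A,W;Ag),\qquad \HH_*(g)=\HH_*(A,W;Ag).
\]
These are $A$-modules through left multiplication on $Ag$. The products (\ref{cupcap}) make $\bigoplus_g\HH^*(g)$ a $G$-equivariant associative algebra and $\bigoplus_g\HH_*(g)$ an equivariant right module.

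\subsection{Curved resolutions}\label{curved}

Let $T$ be a commutative ring, $w\in T$, and $L$ a $T$-module with $wL=0$. A \emph{curved resolution} of $L$ is a resolution $(P=\bigoplus_{n\ge0}P_n,d)$ together with a formal series $D=d+D_1+D_3+\cdots$ such that $D^2=w$. Here an operator with subscript $i$ raises the degree by $i$. A morphism is a series $f_0+f_2+\cdots$ commuting with $D$, and a homotopy is a series $h_1+h_3+\cdots$. All such series act on $\bigoplus_n\Hom_T(P_n,M)$ and on $\prod_nM\otimes_TP_n$.

The following lemma is a form of the higher homotopies of \cite{Ei}. Its proof is recalled in Appendix~\ref{B}.

\begin{lemma}\label{comparison}
Every projective resolution of $L$ extends to a curved resolution. If $P$ and $P'$ are curved resolutions of $L$ and $P$ is projective, there is a morphism $P\to P'$ inducing the identity of $L$, and it is unique up to homotopy.
\end{lemma}

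Since $A$ is smooth, it has a bounded resolution $P$ by finitely generated projective $A\otimes A$-modules. Extend it to a curved resolution for $w=W\otimes1-1\otimes W$. By the lemma it is homotopy equivalent to $\rB$. Hence $C^*(M)$ and $C_*(M)$ are homotopy equivalent to $\Hom_{A\otimes A}(P,M)$ and $M\otimes_{A\otimes A}P$, naturally in $M$. In particular, $\HH^*(g)$ is computed by the finite complex
\[
\rC^g=\Hom_{A\otimes A}(P,Ag)
\]
of finitely generated projective $A$-modules. This has three consequences.

First, the localizations of $\HH^*(g)$ and $\HH_*(g)$ at a prime $\pp\subset A$ are the Hochschild groups with coefficients in $A_\pp g$. Second, $\rC^g\otimes k'$ computes the sector after a base change $k\to k'$. Third, if $\pp$ is not in the fixed scheme $X^g$, then $\rC^g_\pp$ and its homological counterpart are contractible. Indeed, $A_\pp g$ is then a module over the local ring of a point of $X\times X$ off the diagonal, and there $P$ is a projective curved resolution of $0$.

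\section{Main results}

\subsection{Setting and notation}

Let $Z\subset X=\Spec A$ be the zero scheme of $dW\in\Omega^1_{A/k}$. From now on \emph{$W$ has isolated critical points}, meaning that the fibres of $Z\to\Spec k$ are finite. The fixed scheme $X^g$ is defined by the elements $f-g(f)$, $f\in A$. We put
\[
Z^g=Z\cap X^g=\Spec M_g,\qquad M_g=A/J_g.
\]

\subsubsection{Exterior algebra}
We write $T[\theta]$ for the exterior algebra over a ring $T$ on $\theta_1,\dots,\theta_N$, and $\partial_i$ for the odd derivation $\partial/\partial\theta_i$. Products indexed by a subset $I\subset\{1,\dots,N\}$ are taken in increasing order, and $\theta_I=\prod_{i\in I}\theta_i$. The functional $\varepsilon_I$ extracts the coefficient of $\theta_I$. Let $\eta_1,\dots,\eta_N$ be a second set of odd variables. For functionals $\varphi,\psi$ on $T[\theta]$ we set
\[
(\varphi\boxtimes\psi)(\theta_I\eta_{I'})=\varphi(\theta_I)\psi(\theta_{I'}).
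\]
For an alternating matrix $B$ and exterior generators $\beta_i$ we define
\[
e^{B(\beta)}=\prod_{i<j}(1+B_{ij}\beta_i\beta_j).
\]
This element is invertible, and
\begin{equation}\label{exp}
\frac{\partial}{\partial\beta_i}e^{B(\beta)}=\Big(\sum_jB_{ij}\beta_j\Big)e^{B(\beta)},
\end{equation}
as one checks for the generic matrix over $\mathbb Q$. Similarly $e^H=\prod_{i,j}(1+H_{ij}\theta_i\eta_j)$ for a square matrix $H$.

\subsubsection{Charts}
Let $\pp\in X$ and $R=A_\pp$. Let $T_2$ and $T_3$ be the local rings of $X^2$ and $X^3$ at the diagonal image of $\pp$. Their elements are written as functions of $(x,y)$ and $(x,y,z)$. Choose $x_1,\dots,x_N\in R$ whose differentials form a basis of $\Omega^1_{R/k}$. By smoothness, the ideals of the diagonals in $T_2$ and $T_3$ are generated by the regular sequences $(x_i-y_i)$ and $(x_i-y_i,\,y_j-z_j)$.

A \emph{chart} at $\pp$ consists of such coordinates and of elements $\nabla_i\in T_2$ with
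\[
\sum_i(x_i-y_i)\nabla_i(x,y)=W(x)-W(y).
\]
Necessarily $\nabla_i(x,x)=\partial W/\partial x_i$.

\begin{lemma}\label{H}
For every chart there are $H_{ij}\in T_3$ such that
\[
\nabla_i(x,y)-\nabla_i(x,z)=\sum_jH_{ij}(y_j-z_j),\qquad
\nabla_j(x,z)-\nabla_j(y,z)=\sum_i(x_i-y_i)H_{ij}.
\]
\end{lemma}

See Appendix~\ref{B} for the proof. Any solution $H$ may be used below. For a polynomial $W$ one can take the first and second difference derivatives of \cite[Sect.~3]{Sh}, which are defined over $\Z$.

Given a second chart $(x',\nabla')$, choose a matrix $U$ and an alternating matrix $E$ over $T_2$ with
\begin{equation}\label{UE}
x'_i-y'_i=\sum_jU_{ij}(x_j-y_j),\qquad \sum_i\nabla'_iU_{ij}-\nabla_j=\sum_i(x_i-y_i)E_{ij}.
\end{equation}
The matrix $E$ exists because the left-hand sides of the second equations form a syzygy of the regular sequence $(x_j-y_j)$.

\subsubsection{Frames}
If $\pp\in X^g$, then $g$ acts on $R$, and the substitution $y=g(x)$ is a homomorphism $T_2\to R$. Put
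\[
a_i=x_i-g(x_i),\qquad b_i=\nabla_i(x,g(x)).
\]
The $a_i$ generate the ideal of $X^g$ in $R$, and $b_i\equiv\partial W/\partial x_i$ modulo this ideal. Since $g(W)=W$, we have
\begin{equation}\label{ab}
\sum_ia_ib_i=0,\qquad J_gR=(a_1,\dots,a_N,b_1,\dots,b_N).
\end{equation}
For a subset $I\subset\{1,\dots,N\}$ define elements $u_i,v_i\in R$ and operators $\alpha_i,\beta_i$ on $R[\theta]$ by
\[
(u_i,v_i,\alpha_i,\beta_i)=
\begin{cases}(a_i,b_i,\partial_i,\theta_i),&i\in I,\\ (b_i,a_i,\theta_i,\partial_i),&i\notin I.\end{cases}
\]
A \emph{frame} for $g$ at $\pp\in Z^g$ is a subset $I=I_g$ together with an alternating matrix $B$ over $R$ such that
\[
v_j=\sum_iu_iB_{ij}\qquad(j=1,\dots,N).
\]
To a frame we attach the $R$-linear functional
\[
\varphi_g=\varepsilon_I\circ e^{B(\beta)}:R[\theta]\to R.
\]
For the identity element $e$ we use $I=\emptyset$ and $B=0$. If $\psi$ is a functional, $g(\psi)$ denotes the one with values $g(\psi(\theta_S))$ on the monomials $\theta_S$.

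\subsection{The main theorem}

\begin{theorem}\label{main}
Suppose that every $g\in G$ satisfies {\rm (CI)}.

\noindent{\rm (1)} The algebra $M_g$ is flat over $k$, and $\HH^*(g)$ is an invertible $M_g$-module. Its formation commutes with every base change $k\to k'$ of Noetherian rings. At each $\pp\in Z^g$ every chart admits a frame for $g$, and the frame determines a generator $\xi_g$ of $\HH^*(g)_\pp$, of parity $|I_g|$.

\noindent{\rm (2)} The cup product $\HH^*(g)\times\HH^*(h)\to\HH^*(gh)$ is $A$-bilinear and vanishes outside $Z^g\cap Z^h$. At $\pp\in Z^g\cap Z^h$, choose one chart and frames for $g$, $h$ and $gh$. Then $\xi_g\cup\xi_h=\sigma_{g,h}\,\xi_{gh}$, where
\begin{equation}\label{sigma}
\sigma_{g,h}=(-1)^{|I_g||I_h|}\,\big(\varphi_g\boxtimes g(\varphi_h)\big)\Big(e^{H(x,g(x),gh(x))}\prod_{i\in I_{gh}}(\theta_i+\eta_i)\Big).
\end{equation}

\noindent{\rm (3)} If $\xi'_g$ is defined by another chart and frame at $\pp$, then
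\begin{equation}\label{trans}
\xi_g=\varphi_g\Big(e^{E(\theta)}\prod_{i\in I'_g}\sum_jU_{ij}\theta_j\Big)\,\xi'_g,
\end{equation}
with $U$ and $E$ evaluated at $y=g(x)$. An element $h\in G$ sends $\xi_g$ to the generator $\xi_{hgh^{-1}}$ at $h(\pp)$ defined by the chart $(h(x),h(\nabla))$ and the frame $(I_g,h(B))$.

\noindent{\rm (4)} There is a canonical $G$-equivariant isomorphism
\[
\HH_*(A,W;A\rtimes G)\simeq\Omega^N_{A/k}\otimes_A\HH^*(A,W;A\rtimes G),
\]
with $\Omega^N_{A/k}$ of parity $N$. It preserves the sectors, and under it $(\omega\otimes\xi)\cap\xi'=\omega\otimes(\xi\cup\xi')$.
\end{theorem}

\subsection{The range of the main theorem}

Condition (CI) can be checked on geometric fibres.

\begin{theorem}\label{auto}
Let $k\to\kappa$ be a homomorphism to an algebraically closed field of characteristic $p\ge0$. Let $\pp$ be a point of $Z^g_\kappa$ and $\mu$ the length of $Z_\kappa$ at $\pp$. Then $Z^g_\kappa$ is a complete intersection at $\pp$ in each of the following cases:
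\begin{itemize}
\item[(a)] $X^g_\kappa$ is a local complete intersection at $\pp$;
\item[(b)] $p=0$, or $p\ge(N+1)(2\mu+N)$;
\item[(c)] $g$ has finite order invertible in $\kappa$.
\end{itemize}
In particular, Theorem~\ref{main} applies to every group if $k\supset\mathbb Q$. Over any $k$ it applies to every group of affine linear symmetries of $(\mathbb A^N,W)$ and every group of monomial symmetries of $(\mathbb G_m^N,W)$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $k$ be a field.

\noindent{\rm (1)} The complex $C^*(Ag)$ is connected to its cohomology by a chain of $A$-linear quasi-isomorphisms if and only if $g$ satisfies {\rm (CI)}.

\noindent{\rm (2)} If $k$ has characteristic $p>0$, there are a smooth affine surface $X$, a function $W$ with one critical point, and a symmetry $g$ of order $p$, such that the even and odd parts of $\HH^*(g)$ are both non-zero. In particular $\HH^*(g)$ is not a cyclic $A$-module.
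\end{theorem}

\subsection{Implications for regular fixed loci and tame groups}

\begin{proposition}\label{det}
If $X^g\subset X$ is a regular embedding with normal bundle $\mathcal N_g$, then $g$ satisfies {\rm (CI)} and
\[
\HH^*(g)\simeq M_g\otimes_A\det\mathcal N_g,
\]
with parity the rank of $\mathcal N_g$. These isomorphisms are canonical and compatible with the action of $G$.
\end{proposition}

\begin{corollary}\label{cor}
Let $G$ be finite of order invertible in $k$. Then $\HH^*(A\rtimes G,W)$ and $\HH_*(A\rtimes G,W)$, with their cup and cap products, are the invariants of the algebra and the coinvariants of the module described in Theorem~\ref{main}.
\end{corollary}

This follows from Theorem~\ref{auto}(c) and the product-preserving comparison with invariants and coinvariants in \cite[Prop.~2.7]{Sh}. The comparison maps there are defined over $\Z$, and they are quasi-isomorphisms as soon as $|G|$ is invertible.

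\begin{remark}
For a diagonal action in characteristic zero, $M_g$ is the Milnor algebra of $W|_{X^g}$. Take $I_g$ to be the set of coordinates moved by $g$. The coefficients of the element ${\rm H}_{W,g}$ of \cite[Lemma~4.9]{Sh} then form a frame, and Theorem~\ref{main} becomes \cite[Thm.~3.1]{Sh}, up to the signs of the generators.
\end{remark}

\section{Proofs}

\subsection{A local model for the Hochschild calculus}

Nothing in this subsection uses (CI) or the assumption on critical points. Fix $\pp\in X$ and a chart. Put
\begin{align*}
K&=T_2[\theta],&D&=\sum_i\big((x_i-y_i)\partial_i+\nabla_i(x,y)\theta_i\big),\\
K^{(2)}&=T_3[\theta,\eta],&D^{(2)}&=D(x,y;\theta)+D(y,z;\eta).
\end{align*}
We regard $K^{(2)}$ as a $T_2$-module through the variables $(x,z)$. Both $K$ and $K^{(2)}$ are curved resolutions of $R$, and $K$ is projective. Lemma~\ref{comparison} gives a homotopy equivalence
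\[
\Psi:\rB\otimes_{A\otimes A}T_2\to K
\]
inducing the identity of $R$, unique up to homotopy.

For $\pp\in X^g$ let $K^g=\Hom_R(R[\theta],R)$, with differential $\varphi\mapsto(-1)^{|\varphi|}\varphi D_g$, where
\[
D_g=\sum_i(a_i\partial_i+b_i\theta_i).
\]
Let $K_g=Rg\otimes_{T_2}K$, whose underlying module is $R[\theta]$. By Section~\ref{curved}, $\Psi$ identifies the cohomology of $K^g$ and $K_g$ with $\HH^*(g)_\pp$ and $\HH_*(g)_\pp$.

\begin{proposition}\label{local}
Let $\pp\in X^g\cap X^h$. The cup product is induced by the map $K^g\times K^h\to K^{gh}$,
\begin{equation}\label{loccup}
(\varphi\cup\psi)(c)=(-1)^{|\varphi||\psi|}\big(\varphi\boxtimes g(\psi)\big)\big(e^{H(x,g(x),gh(x))}c(\theta+\eta)\big).
\end{equation}
The cap product with the class of the cycle $\theta_1\cdots\theta_N\in K_e$ is an $R$-linear isomorphism $\HH^*(g)_\pp\to\HH_*(g)_\pp$.
\end{proposition}

\begin{proof}
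Define a $T_2$-linear map $\Delta_K:K\to K^{(2)}$ by $\Delta_K(c)=e^Hc(\theta+\eta)$. By (\ref{exp}), conjugating $D^{(2)}$ by $e^H$ adds to it the operator
\[
\sum_{i,j}(x_i-y_i)H_{ij}\eta_j-\sum_{i,j}H_{ij}(y_j-z_j)\theta_i.
\]
Lemma~\ref{H} therefore gives
\[
(e^H)^{-1}D^{(2)}e^H=\sum_i\Big((x_i-y_i)\frac{\partial}{\partial\theta_i}+(y_i-z_i)\frac{\partial}{\partial\eta_i}+\nabla_i(x,z)(\theta_i+\eta_i)\Big).
\]
Hence $D^{(2)}\Delta_K=\Delta_KD$. Now $\Delta_K\Psi$ and $(\Psi\otimes\Psi)\Delta$ are morphisms $\rB\otimes_{A\otimes A}T_2\to K^{(2)}$ inducing the identity of $R$. By Lemma~\ref{comparison} they are homotopic. So both products can be computed by the formulas (\ref{cupcap}) with $\Delta_K$ in place of $\Delta$. Since $Rg\otimes_ARh=Rgh$, this proves (\ref{loccup}).

The differential of $K_e$ is multiplication by $\sum_i(\partial W/\partial x_i)\theta_i$, so $\theta_1\cdots\theta_N$ is a cycle. Cap product with it is an $R$-linear map $K^g\to K_g$ commuting with the differentials up to sign. Up to sign, the image of $\varepsilon_S$ is obtained by taking the coefficient of $\theta_S$ in
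\[
e^{H(x,g(x),x)}\prod_{i=1}^N(\theta_i+\eta_i)
\]
and renaming $\eta$ as $\theta$. The result is $\pm\theta_{S^c}$ plus terms of higher degree, where $S^c$ is the complement of $S$. The map is therefore bijective.
\end{proof}

The last statement is a curved form of Van den Bergh duality \cite{VdB}.

Since $[D_g,\theta_i]=a_i$ and $[D_g,\partial_i]=b_i$, every element of $J_gR$ acts on $K^g$ by a null-homotopic map. Together with Section~\ref{curved} this shows that
\begin{equation}\label{support}
J_g\cdot\HH^*(g)=0,\qquad \rC^g_\pp\ \text{is contractible for }\pp\notin Z^g.
\end{equation}

Finally, let $K'$ and $\Psi'$ belong to a second chart. By (\ref{exp}) and (\ref{UE}), the map
\begin{equation}\label{Phi}
\Phi:K'\to K,\qquad \Phi(c)=e^{E(\theta)}c(U\theta)
\end{equation}
commutes with the differentials. It induces the identity of $R$, so $\Phi\Psi'$ is homotopic to $\Psi$.

\subsection{Frames and generators}

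Let $\pp\in Z^g$, let $\bar R$ be the local ring at $\pp$ of the fibre of $X$ over $\Spec k$, and let $\bar J=J_g\bar R$. The critical points are isolated, so $\bar R$ is regular of dimension $N$ and $\bar R/\bar J$ has finite length. Thus (CI) holds at $\pp$ if and only if $\bar J$ is generated by $N$ elements. Any $N$ generators then form a regular sequence.

\begin{lemma}\label{frame}
In any chart at $\pp$, a frame for $g$ exists if and only if {\rm (CI)} holds at $\pp$. For every frame, $u_1,\dots,u_N$ is a regular sequence generating $J_gR$, and $R/J_gR$ is flat over $k$.
\end{lemma}

\begin{proof}
We use the following fact \cite[Cor.\ to Thm.~22.5]{Mat}: for a flat local homomorphism of Noetherian local rings, a sequence in the maximal ideal of the target which is regular on the closed fibre is itself regular, and the quotient by it is flat.

If a frame exists, then $J_gR=(u)$ by (\ref{ab}). Hence (CI) holds at $\pp$, and the fact gives the last assertion.

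Conversely, let $\bar J=(f_1,\dots,f_N)$ and let $\kappa$ be the residue field of $R$. Write the image of the vector $(a,b)$ in $\bar R^{2N}$ as $\sum_lf_le_l$. Its coordinates generate $\bar J$, and the $f_l$ are minimal generators. So the images of the $e_l$ span an $N$-dimensional subspace $\Lambda\subset\kappa^N\oplus\kappa^N$.

Let $Q(s,s')=\sum_is_is_i'$. The quadratic form $Q(\sum_lt_le_l)$ in the variables $t_l$ vanishes at $t=f$, by (\ref{ab}). A regular sequence is quasi-regular \cite[Thm.~16.2]{Mat}, so all coefficients of this form lie in $\bar J$. Hence $Q$ vanishes on $\Lambda$.

Let $V$ be the projection of $\Lambda$ to the first summand, and choose $I$ so that the coordinate projection $V\to\kappa^I$ is bijective. Suppose that $(s,s')\in\Lambda$ has $s_i=0$ for $i\in I$ and $s'_j=0$ for $j\notin I$. Then $s=0$. By isotropy $s'$ is orthogonal to $V$. As $s'$ is supported on $I$, it is zero as well.

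This says that the square matrix expressing $u$ in terms of $f$ is invertible over $\kappa$. So $u$ generates $\bar J$, and by the fact above it is regular in $R$. The syzygy $\sum_iu_iv_i=0$ is therefore a Koszul boundary, which gives the matrix $B$.
\end{proof}

\begin{lemma}\label{gen}
For a frame $(I,B)$, the functional $\varphi_g$ is a cocycle of $K^g$, and the map
\[
K^g\to R/J_gR,\qquad\varphi\mapsto\varphi(\theta_I),
\]
is a quasi-isomorphism sending $\varphi_g$ to $1$. The target has parity $|I|$. Up to this shift, $K^g$ is isomorphic to the Koszul complex of $u$ with its grading reduced modulo $2$.
\end{lemma}

\begin{proof}
We have $D_g=\sum_i(u_i\alpha_i+v_i\beta_i)$ and $[\alpha_i,\beta_j]=\delta_{ij}$. Put $D_0=\sum_iu_i\alpha_i$. By (\ref{exp}),
\[
D_0\,e^{B(\beta)}=e^{B(\beta)}\Big(D_0+\sum_{i,j}u_iB_{ij}\beta_j\Big)=e^{B(\beta)}D_g.
\]
Thus $\psi\mapsto\psi\circ e^{B(\beta)}$ is an isomorphism from the dual of $(R[\theta],D_0)$ to $K^g$.

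The module $R[\theta]$ is freely generated by $\theta_I$ over the exterior algebra on the $\alpha_i$. So this dual is the Koszul complex of $u$, with $\varepsilon_I$ in homological degree zero and with augmentation $\psi\mapsto\psi(\theta_I)$ modulo $(u)$. The augmentation is a quasi-isomorphism because $u$ is regular. It remains to note that $e^{B(\beta)}\theta_I=\theta_I$, since every $\beta_i$ kills $\theta_I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(1) Let $\xi_g$ be the class of $\varphi_g\Psi$. By (\ref{support}) and Lemmas~\ref{frame} and~\ref{gen}, $M_g$ is flat over $k$, and $\HH^*(g)$ is a finitely generated $M_g$-module whose stalks are freely generated by the elements $\xi_g$. So it is invertible.

Each $\rC^g_\pp$ is either contractible or homotopy equivalent to a finite resolution of a $k$-flat module by $k$-flat modules, with its grading reduced modulo $2$. Its cohomology therefore commutes with $-\otimes k'$. This proves the base change statement.

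(2) On cochains, $(f\varphi)\cup(f'\psi)=(fg(f')\varphi)\cup\psi=fg(f')(\varphi\cup\psi)$ for $f,f'\in A$. The element $g(f')-f'$ kills $\HH^*(g)$, so the product on cohomology is $A$-bilinear. It is then supported on $Z^g\cap Z^h$ by (\ref{support}). By Lemma~\ref{gen}, the class of $\varphi_g\cup\varphi_h$ is $(\varphi_g\cup\varphi_h)(\theta_{I_{gh}})\,\xi_{gh}$. Now (\ref{loccup}) gives (\ref{sigma}).

(3) In the second chart $\xi_g$ is represented by $\varphi_g\Phi$, with $\Phi$ as in (\ref{Phi}). Evaluating on $\theta_{I'_g}$ gives (\ref{trans}). The action of $h$ on cochains is $\varphi\mapsto h\varphi h^{-1}$. This is transport of structure along an automorphism of $(A,W)$, and it carries the whole construction of $\xi_g$ to the one stated.

(4) At $\pp\in Z$ the partial derivatives of $W$ form a regular sequence, by Lemma~\ref{frame} for $g=e$. So $\HH_*(e)_\pp$ is free over $(M_e)_\pp$ on the class of $\theta_1\cdots\theta_N$. Outside $Z$ it is zero. Send this class to $dx_1\wedge\dots\wedge dx_N$.

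On the diagonal, $\Phi$ multiplies the top monomial by $\det U(x,x)$, which is the Jacobian of the change of coordinates. So the assignment does not depend on the chart. A chart and a morphism $P\to K$ from the finite resolution $P$ are defined on a neighbourhood of $\pp$. The local assignments therefore glue to a canonical, hence $G$-equivariant, isomorphism $\HH_*(e)\simeq\Omega^N_{A/k}\otimes_AM_e$.

The cap product $\HH_*(e)\otimes_A\HH^*(g)\to\HH_*(g)$ is an isomorphism at the points of $X^g$ by Proposition~\ref{local}. At other points both sides vanish. The equivariance and associativity of the cap product give the rest. \qed

\subsection{Proof of Proposition \ref{det}}\label{pfdet}

Let $\pp\in Z^g$, and suppose that the ideal of $X^g$ in $R$ is generated by a regular sequence. Choose a minimal generating subset $(a_i)_{i\in I}$. It is again a regular sequence. Write $a_j=\sum_{i\in I}a_iC_{ij}$ for all $j$, with $C_{ij}=\delta_{ij}$ when $j\in I$. By (\ref{ab}),
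\[
\sum_{i\in I}a_i\Big(b_i+\sum_{j\notin I}C_{ij}b_j\Big)=0.
\]
Hence $b_i+\sum_{j\notin I}C_{ij}b_j=\sum_{l\in I}a_lB_{li}$ for an alternating $I\times I$ matrix $B$. Extend it by $B_{ij}=-B_{ji}=C_{ij}$ for $i\in I$, $j\notin I$, and by zero on $I^c\times I^c$. This is a frame, so (CI) holds at $\pp$.

For this frame no term of $e^{B(\beta)}$ lowers the degree. So $\varphi_g$ vanishes in degrees greater than $|I|$. In degree $|I|$ it is the substitution $\theta_j\mapsto\sum_{i\in I}\theta_iC_{ij}$ followed by $\varepsilon_I$. For two charts with frames of this kind, the coefficient in (\ref{trans}) is therefore
\[
\det\Big(\sum_jU_{lj}C_{ij}\Big)_{l\in I',\,i\in I}.
\]
This matrix expresses $(a'_l)_{l\in I'}$ in terms of $(a_i)_{i\in I}$. So $\xi_g$ transforms like the generator of $\det\mathcal N_g$ dual to $\bigwedge_{i\in I}a_i$. Identifying the two gives local isomorphisms independent of all choices. They glue as in the proof of Theorem~\ref{main}(4), and they are compatible with $G$ by Theorem~\ref{main}(3). \qed

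\subsection{Proof of Theorem \ref{auto}}

We may assume $k=\kappa$. Case (a) was proved in the first paragraph of Section~\ref{pfdet}.

For (b) and (c), pass to the completed local ring $\widehat R\simeq\kappa[[x_1,\dots,x_N]]$. This does not change the number of generators of $J_g$. Let $\mm$ be the maximal ideal, and let $\jj\subset\mm$ be the ideal generated by the regular sequence $W_i=\partial W/\partial x_i$. It is independent of the coordinates and stable under $g$. The algebra
\[
S=\widehat R/\mm\jj^2
\]
has dimension $\ell=(N+1)\mu+N(N+1)/2$, so that $2\ell=(N+1)(2\mu+N)$. Let $g=g_sg_u$ be the Jordan decomposition in the linear algebraic group $\mathrm{Aut}(S)$. Both factors are polynomials in $g$. They preserve the image of $\jj$ and fix the class of $W$.

\medskip
\noindent\emph{Step 1: $g_u$ acts trivially on $\widehat R/\jj$.} In case (c), $g_u=1$. In case (b), consider the polynomial
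\[
\gamma(\tau)=\sum_{n<\ell}\binom{\tau}{n}(g_u-1)^n.
\]
It equals $g_u^m$ at every integer $\tau=m\ge0$. For $f,f'\in S$, the polynomial $\gamma(\tau)(ff')-\gamma(\tau)(f)\,\gamma(\tau)(f')$ has degree at most $2\ell-2$ and vanishes at these integers. Since $p=0$ or $p\ge2\ell$, it is zero. Hence
\[
\nu=\gamma'(0)=\sum_{0<n<\ell}\frac{(-1)^{n-1}}{n}(g_u-1)^n
\]
is a derivation of $S$, and $\nu(W)=0$.

Lift $\nu(x_i)$ to $c_i\in\widehat R$. Then $\sum_ic_iW_i\in\jj^2$. The $W_i$ form a basis of $\jj/\jj^2$ over $\widehat R/\jj$, so all $c_i$ lie in $\jj$. Thus $\nu(S)\subset\jj S$. The operator $g_u-1$ is $\nu$ times an invertible operator commuting with it, so its image also lies in $\jj S$.

\medskip
\noindent\emph{Step 2: the semisimple part.} Choose the coordinates $x_i$ so that their classes in $S$ are eigenvectors of $g_s$, with eigenvalues $\lambda_i$. Let $I=\{i:\lambda_i\ne1\}$ and $\mathfrak a=(x_i)_{i\in I}$. By Step 1,
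\[
J_g\widehat R=\mathfrak a+\jj.
\]
Since $g_s$ fixes the class of $W$, we have $W(x)-W(\lambda_1x_1,\dots,\lambda_Nx_N)\in\mm\jj^2$. Partial derivatives of elements of $\mm\jj^2$ lie in $\mm\jj$. Differentiating therefore gives $(1-\lambda_i)W_i\in\mathfrak a+\mm\jj$. By Nakayama's lemma, $J_g\widehat R$ is generated by the $N$ elements $x_i$ $(i\in I)$ and $W_j$ $(j\notin I)$. This proves (b) and (c).

\medskip
The final assertions follow from (a) and (b). Over $\kappa$, the fixed scheme of an affine linear map is empty or an affine subspace. The fixed scheme of a monomial map is empty or a translate of a subgroup scheme of the torus. In suitable monomial coordinates such a subgroup scheme is $\{x_1^{n_1}=\dots=x_r^{n_r}=1\}$, a complete intersection. \qed

\subsection{Proof of Theorem \ref{sharp}}

(1) The module $\HH^*(g)$ has finite length, so $\rC^g\to\bigoplus_{\pp\in Z^g}\rC^g_\pp$ is a quasi-isomorphism. If (CI) holds, Lemma~\ref{gen} connects each summand to its cohomology.

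Conversely, suppose such a chain exists, and let $\pp\in Z^g$. After localization it connects $K^g$ to $L=\HH^*(g)_\pp$. Let $\mm$ be the maximal ideal of the regular ring $R$, and let $F$ be the Koszul resolution of $\kappa=R/\mm$. For any $\Z/2\Z$-graded complex $C$ of $R$-modules, the inclusion $R=F_0\subset F$ induces a map on cohomology
\[
\rho_C:{\rm H}(C)\to{\rm H}(C\otimes_RF).
\]
Since $F$ is a bounded complex of free modules, $\rho_C$ is invariant under quasi-isomorphisms.

The differential of $K^g$ vanishes modulo $\mm$, so the target of $\rho_{K^g}$ is $K^g/\mm K^g\ne0$. In particular $L\ne0$. The map $\rho_L$ is the projection $L\to L/\mm L\subset\mathrm{Tor}^R_*(L,\kappa)$, which is non-zero. Hence $K^g$ has a cocycle $\varphi$, which we may take homogeneous, whose reduction $\bar\varphi$ modulo $\mm$ is non-zero.

Identify $R^{2N}$ with the module of operators $r=\sum_i(s_i\partial_i+s_i'\theta_i)$, so that $r^2=Q(r)$. If $r\in\kappa^{2N}$ and $\bar\varphi r=0$, then $Q(r)\bar\varphi=0$. Such elements thus form an isotropic subspace, of dimension at most $N$. So the linear map
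\[
R^{2N}\to K^g,\qquad r\mapsto\varphi r,
\]
has an invertible $N\times N$ minor. Its kernel contains $D_g=(a,b)$. Therefore $N$ of the coordinates of $(a,b)$ are $R$-linear combinations of the other $N$. By (\ref{ab}), (CI) holds at $\pp$.

\medskip
(2) Let $q\ge3$ be a power of $p$, and put $n=1-x_1^{q-1}$. Take
\[
A=k[x_1,x_2,n^{-1}],\qquad W=\frac{x_1^q+x_1x_2^{q-1}}{n},\qquad g(x_i)=\frac{x_i}{1+x_1}\quad(i=1,2).
\]
The element $1+x_1$ divides $n$, and $g(n)=n/(1+x_1)^q$. So $g$ is an automorphism of $A$, of order $p$, and it fixes $W$. We have
\[
n^2\frac{\partial W}{\partial x_1}=x_2^{q-1}(1-2x_1^{q-1})-x_1^{2q-2},\qquad
n\frac{\partial W}{\partial x_2}=-x_1x_2^{q-2}.
\]
The origin is thus the only critical point, and $J_g=(x_1^2,\,x_1x_2,\,x_2^{q-1})$.

Choose a chart at the origin with coordinates $x_1,x_2$. Then $a=f\cdot(x_1,x_2)$ with $f=x_1/(1+x_1)$. By (\ref{ab}), $b=f'\cdot(x_2,-x_1)$ for some $f'\in R$. Modulo $x_1$ we have $b_1\equiv x_2^{q-1}$, and so $f'\equiv x_2^{q-2}$. Put
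\[
c_0=f+f'\theta_1\theta_2,\qquad c_1=x_2\theta_1-x_1\theta_2.
\]
Then
\[
D_g(1)=f'c_1,\qquad D_g(\theta_1\theta_2)=-fc_1,\qquad D_g(\theta_1)=x_1c_0,\qquad D_g(\theta_2)=x_2c_0.
\]
Both $(f,f')$ and $(x_1,x_2)$ are regular sequences. So the even cocycles are the multiples of $f'\varepsilon_\emptyset-f\varepsilon_{\{1,2\}}$, and the coboundaries are its multiples by $(x_1,x_2)$. The odd cocycles are the multiples of $x_1\varepsilon_{\{1\}}+x_2\varepsilon_{\{2\}}$, and the coboundaries are its multiples by $(f,f')$. Hence
\[
\HH^{\rm even}(g)\simeq k,\qquad \HH^{\rm odd}(g)\simeq k[x_2]/(x_2^{q-2}),
\]
and both are non-zero. \qed

\appendix

\section{Examples and applications}\label{A}

\subsection{A wild linear action}
Let $k\supset\mathbb F_q$ be a field, $W=x_1^qx_2-x_1x_2^q$ and $G=SL_2(\mathbb F_q)$. Then $M_e=k[x_1,x_2]/(x_1^q,x_2^q)$. By Proposition~\ref{det}, the sector of a transvection is odd of dimension $q$. The sector of any other $g\ne e$ is even of dimension $1$.

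For $\lambda\in\mathbb F_q^*$ let $g_\lambda(x_1)=x_1+\lambda x_2$ and $g_\lambda(x_2)=x_2$. The difference derivatives of \cite{Sh} give
\[
\nabla_1=(x_1-y_1)^{q-1}x_2-x_2^q,\qquad
H_{11}=x_2\,\frac{(x_1-y_1)^{q-1}-(x_1-z_1)^{q-1}}{y_1-z_1}.
\]
Here $a_2=b_1=0$, so $I=\{1\}$, $B=0$ is a frame. Formula (\ref{sigma}) yields
\[
\xi_{g_\lambda}\cup\xi_{g_{-\lambda}}=-H_{11}(x,g_\lambda(x),x)\,\xi_e=-\lambda^{-1}x_2^{q-1}\,\xi_e\ne0.
\]

\subsection{A family over the integers}
Let $A=\Z[x^{\pm1}]$, $W=x+x^{-1}$ and $G=\{e,g\}$ with $g(x)=x^{-1}$. Then $M_e=M_g=\Z[x]/(x^2-1)$. We have $\nabla=1-1/(xy)$ and $H=1/(xyz)$, so $\xi_g^2=-x^{-1}$. Therefore
\[
\HH^*(A,W;A\rtimes G)\simeq\Z[\xi]/(\xi^4-1),\qquad \xi\ \text{odd}.
\]
By base change the same presentation holds over $\mathbb F_2$, where $X^g$ is not reduced.

\subsection{An automorphism of infinite order}
Let $k$ be a field of characteristic zero and $W=x_1x_2+x_3^m$ with $m\ge2$. Let $g$ fix $x_1$, and put
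\[
g(x_3)=x_3+x_1^2,\qquad g(x_2)=x_2-\frac{(x_3+x_1^2)^m-x_3^m}{x_1}.
\]
The ideal of $X^g$ is $(x_1^2,x_1x_3^{m-1})$, so $X^g$ has codimension one and an embedded component. At the origin this ideal lies in $\mm\jj$, where $\jj=(x_1,x_2,x_3^{m-1})$. Hence the $b_i$ generate $J_gR=\jj$, and there is a frame with $I=\emptyset$. The sector is even, of dimension $m-1$. So the parity of a sector need not be that of the codimension of $X^g$.

\subsection{Two consequences of flatness}
Let $W\in k[x_1,\dots,x_N]$ be homogeneous of degree at least $3$, with isolated critical points, and let $g\in GL_N(k)$ fix $W$. \emph{Then the cokernel of $1-g$ on linear forms is a projective $k$-module.} Indeed, it is the degree one part of the graded algebra $M_g$, which is flat. So the dimension of $X^g$ cannot jump under reduction modulo a prime, even one dividing the order of $g$.

Next let an affine algebraic group $\Gamma$ act on $(X,W)$ over a field $k$ of characteristic zero. Apply Theorem~\ref{main} over the coordinate ring of $\Gamma$ to the tautological automorphism. \emph{The scheme $\{(g,z)\in\Gamma\times Z: gz=z\}$ is finite and flat over $\Gamma$, and the sectors of all $g\in\Gamma(k)$ are obtained by restricting one line bundle on it.} In particular, the dimensions of their even and odd parts are constant on each connected component of $\Gamma$.

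\section{Proofs of auxiliary lemmas}\label{B}

\subsection*{Proof of Lemma \ref{comparison}}
The complex $\Hom_T(P,P')$ with differential $[d,-]$ has no homology in positive degrees, and its homology in degree zero is $\mathrm{End}_T(L)$.

For the first assertion take $P'=P$. Since $wL=0$, there is $D_1$ with $[d,D_1]=w$. Suppose that $\widetilde D=d+D_1+\dots+D_{2n-1}$ has been chosen so that $\widetilde D^2-w$ has no components of degree less than $2n$. Let $r$ be its component of degree $2n$. From $[\widetilde D,\widetilde D^2-w]=0$ we get $[d,r]=0$. Choose $D_{2n+1}$ with $[d,D_{2n+1}]=-r$, and continue.

For the second assertion, note that $[D,-]$ squares to zero on series of maps $P\to P'$. Start with a chain map $f_0$ inducing the identity of $L$. If $[D,f_0+\dots+f_{2n}]$ has no components of degree less than $2n+1$, its component of that degree is a $[d,-]$-cycle of positive degree. It can therefore be cancelled by a choice of $f_{2n+2}$.

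The difference of two such morphisms starts with a cycle of degree zero which induces $0$ on $L$. This cycle has the form $[d,h_1]$. After subtracting $[D,h_1]$, the lowest remaining component is a cycle of positive degree, and the same induction produces $h_3,h_5,\dots$. \qed

\subsection*{Proof of Lemma \ref{H}}
Put $s_i=x_i-y_i$ and $t_j=y_j-z_j$. The elements
\[
F_i=\nabla_i(x,y)-\nabla_i(x,z),\qquad F'_j=\nabla_j(x,z)-\nabla_j(y,z)
\]
lie in the ideals $(t)$ and $(s)$ respectively. The defining identity of $\nabla$ gives $\sum_is_iF_i=\sum_jt_jF'_j$. Write $F_i=\sum_jH^0_{ij}t_j$, and set
\[
r_j=F'_j-\sum_is_iH^0_{ij}\in(s).
\]
Then $\sum_jt_jr_j=0$. The sequence $t$ is regular on $T_3$ and on $T_3/(s)$, so its first Koszul homology with coefficients in the ideal $(s)$ vanishes. Hence $r_j=\sum_lC_{jl}t_l$ for an alternating matrix $C$ with entries in $(s)$. Write $C=\sum_is_iC^i$ with alternating matrices $C^i$. Then
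\[
H_{ij}=H^0_{ij}+\sum_lC^i_{jl}t_l
\]
satisfies $\sum_jH_{ij}t_j=F_i$ and $\sum_is_iH_{ij}=F'_j$. \qed

\end{document}
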